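\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xcolor}
\usepackage[framemethod=tikz]{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}}
\newcommand{\local}{$\mathsf{LOCAL}$}
\newcommand{\Pal}{\mathsf{Pal}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\SampleGreedy}{\mathsf{SampleGreedy}}
\newcommand{\BlockColor}{\mathsf{BlockColoring}}

\title{$(\Delta+1)$ Coloring in the Congested Clique by Sampling and Greedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of [Parter, ICALP'18] that an $n$-vertex graph of maximum degree $\Delta$ can be $(\Delta+1)$ colored in $O(\log\log\Delta\cdot\log^* n)$ rounds of the \emph{Congested Clique}, with high probability.

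The algorithm repeats a single step. When $N$ vertices are uncolored, each of them samples $\Theta(\sqrt{n/N})$ of its free colors, and one leader runs the greedy algorithm on the samples in a random order. The analysis consists of one variance computation and one application of the Chernoff bound. It gives $O(\log\log\Delta)$ rounds, even for $(\deg+1)$ list coloring. For $(\Delta+1)$ coloring, one preprocessing step lowers the bound to $O(1)$ rounds.
\end{abstract}

\section{Introduction}

A graph of maximum degree $\Delta$ can be colored with $\Delta+1$ colors by visiting its vertices one at a time. Doing the same in few parallel rounds is a basic task of distributed computing. We study it in the congested clique model \cite{LPPP05}. Each of the $n$ vertices of the input graph $G$ is a processor that initially knows its own edges, and in a round every processor may send a \emph{word} of $O(\log n)$ bits to every other processor. We also consider $(\deg+1)$ \emph{list} coloring, where each vertex $v$ must take its color from a private list of $\deg(v)+1$ colors, each of which fits in a word. This problem includes $(\Delta+1)$ coloring.

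\paragraph{Coloring by Recursive Partitioning.}
Parter \cite{Par18} obtained a $(\Delta+1)$ coloring in $O(\log\log\Delta\cdot\log^* n)$ rounds, with high probability. Her algorithm splits the graph recursively until the degrees are $O(\sqrt n)$, and then simulates a modified version of the \local\ algorithm of Chang, Li and Pettie \cite{CLP18}. The bound was lowered to $O(\log^*\Delta)$ by Parter and Su \cite{PS18} and to $O(1)$ by Chang et al.\ \cite{CFGUZ19}. Both works still build on \cite{CLP18}.

The simplest earlier proof that we know of is that of Czumaj, Davies and Parter \cite{CDP20}. It avoids \cite{CLP18}, and it gives a deterministic $O(1)$-round algorithm that recursively hashes vertices and colors into bins. Even with the derandomization left out, the proof maintains a three-part invariant on degrees and palette sizes, bounds the bad vertices and bad bins of every call, and follows the instance sizes through nine levels of recursion. Coy et al.\ \cite{CCDM23} extended the result to $(\deg+1)$ list coloring using a hierarchy of bins.

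\paragraph{Coloring by Palette Sparsification.}
Assadi, Chen and Khanna \cite{ACK19} showed that, with high probability, $G$ remains colorable when each vertex keeps only $O(\log n)$ random colors out of $\Delta+1$. Only the \emph{conflict edges}, whose endpoints kept a common color, then matter. Flin and Mittal \cite{FM24} combined color sampling with greedy coloring in a random order. Building on this, Assadi and Yazdanyar \cite{AY26} gave a short proof of a variant of the sparsification theorem with unequal sample sizes; see also McGregor \cite{McG26}. These theorems leave $n\cdot\mathrm{polylog}\,n$ conflict edges, while a processor can receive only $O(n)$ words in $O(1)$ rounds. This obstacle to using sparsification in the congested clique is discussed in \cite{CCDM23}.

\subsection{Main Results and Our Approach}

We show that sampling and greedy coloring are nevertheless enough.\footnote{With high probability (w.h.p.) means with probability at least $1-1/n^c$, for any constant $c$ fixed in advance. Logarithms are to base $2$, and $\log\log\Delta$ is read as $1$ when $\Delta<4$.}

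\begin{mdframed}[hidealllines=true,backgroundcolor=gray!25]
\begin{theorem}\label{thm:main}
In the congested clique, $(\deg+1)$ list coloring, and in particular $(\Delta+1)$ coloring, can be solved in $O(\log\log\Delta)$ rounds with high probability.
\end{theorem}
\end{mdframed}

This implies the main theorem of \cite{Par18} for all values of $\Delta$. The proof has no graph partitioning and no recursion, and it keeps no invariant other than the properness of the partial coloring. It cites no earlier result on coloring or routing. A short addition gives the optimal number of rounds.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!25]
\begin{theorem}\label{thm:const}
In the congested clique, $(\Delta+1)$ coloring can be solved in $O(1)$ rounds with high probability.
\end{theorem}
\end{mdframed}

Both algorithms always output a proper coloring and use polynomial local computation. The bounds themselves are known, even deterministically \cite{CDP20,CCDM23}; the contribution of this paper is the proof.

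\paragraph{The Challenge and the Partial Sparsification Technique.}
The logarithmic factors in the sparsification theorems pay for coloring \emph{every} vertex. We ask only for most of them. Suppose that each of the $N$ uncolored vertices samples $r$ colors. Then there are $O(Nr^2)$ conflict edges, and greedy coloring in a random order misses only $O(N/r)$ vertices. Neither bound involves $\log n$ or the degrees. We can therefore afford $r=\Theta(\sqrt{n/N})$, and then one phase raises the ratio $n/N$ to the power $3/2$. After $O(\log\log\Delta)$ phases the ratio exceeds $\Delta$, and the rest of the instance fits in one processor.

The ingredients have clear precedents. Conflict edges come from \cite{ACK19}, and trying more colors at once as the coloring progresses goes back to Schneider and Wattenhofer \cite{SW10}. The use of the uniform rank of a vertex among its neighbors follows \cite{FM24}, where it is traced to a counting argument of Csikv\'ari. Our Lemma~\ref{lem:greedy} is a partial-coloring analogue of the analysis in \cite{AY26,McG26}. Bamberger, Kuhn and Maus \cite{BKM20} use the same bound on the expected number of conflicts for $r=1$, and they also speed up their algorithm with the bandwidth freed by colored vertices. The preprocessing step for Theorem~\ref{thm:const} is one level of the random partition of \cite{HP15}, with a left-over set as in \cite{Par18}.

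\paragraph{Paper Organization.}
Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:const} proves Theorem~\ref{thm:const} and is not needed for the theorem of \cite{Par18}.

\section{$(\deg+1)$ List Coloring in $O(\log\log\Delta)$ Rounds}\label{sec:main}

We name the vertices $1,\ldots,n$ and assume that all of them know $\Delta\ge1$; one round suffices for this. We also assume that $n$ exceeds a large constant, since otherwise the whole input can be sent to one vertex. We need two standard tools. The first is an easy special case of Lenzen's routing \cite{Len13}.

\begin{observation}\label{obs:route}
(i) If the vertices hold $O(n)$ words in total, then all vertices can learn all these words in $O(1)$ rounds.
(ii) If $V_1,\ldots,V_k$ are disjoint vertex sets known to all, $k\le n$, and each set holds $O(n)$ words in total, then in $O(1)$ rounds every vertex $i\le k$ can learn the words of $V_i$.
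\end{observation}
\begin{proof}
In case (i), treat all vertices as one set. Every vertex announces how many words it holds. The words of each set can then be numbered so that those of each holder are consecutive. Word number $j$ is sent to vertex $1+(j\bmod n)$, which forwards it to everyone in case (i), and to the appropriate vertex $i$ in case (ii). In both hops, each link carries $O(1)$ words.
\end{proof}

\begin{fact}[Chernoff Bound]\label{fact:cher}
Let $Z_1,\ldots,Z_m$ be $0/1$ random variables such that $\Pr[Z_i=1\mid Z_1,\ldots,Z_{i-1}]\le q_i$, for fixed numbers $q_i$ with $\sum_i q_i\le\mu$. Then $\Pr[\sum_i Z_i\ge 2\mu]\le(e/4)^{\mu}$.
\end{fact}
\begin{proof}
We have $\E[2^{\sum_i Z_i}]\le\prod_i(1+q_i)\le e^\mu$. Apply Markov's inequality.
\end{proof}

\subsection{The Algorithm}

The algorithm extends a proper partial coloring, and every vertex announces its color to all vertices once it has one. Let $U$ be the set of uncolored vertices and $N=|U|$. For $v\in U$, let $\Gamma(v)$ be the set of its neighbors in $U$ and let $p(v)=|\Gamma(v)|+1$. A color in the list of $v$ is \emph{free} if no neighbor of $v$ has it. Each colored neighbor removes at most one color, so $v$ has at least $p(v)$ free colors. Its \emph{palette} $\Pal(v)$ consists of the $p(v)$ smallest of them. These quantities are updated after every phase. Vertex $1$ is the \emph{leader}.

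\begin{mdframed}[backgroundcolor=gray!20]
\begin{center}\textbf{Algorithm $\SampleGreedy$}\end{center}
While $N>\max\{\sqrt n,\,n/\Delta\}$, run the following phase with $r=\lceil 8\sqrt{n/N}\,\rceil$.
\begin{enumerate}
\item Each $v\in U$ draws $r$ colors from $\Pal(v)$, uniformly and independently (with repetitions). The set $S(v)$ of drawn colors is made known to all vertices.
\item An edge $uv$ of $G[U]$ is a \emph{conflict edge} if $S(u)\cap S(v)\neq\emptyset$. If there are more than $2Nr^2$ conflict edges, abort the phase. Otherwise, send them to the leader.
\item The leader draws $\lceil\log n\rceil$ independent uniform orders of $U$ and runs greedy on each order separately. In its turn, $v$ takes the smallest color of $S(v)$ not taken by an earlier neighbor, and is \emph{skipped} if there is none. The leader adopts a run with the fewest skipped vertices and informs each vertex of its outcome.
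\end{enumerate}
Finally, the leader collects $G[U]$ and the palettes, and completes the coloring greedily.
\end{mdframed}

\paragraph{Implementation.}
Since $r\le 9\sqrt{n/N}$, we have $Nr\le Nr^2\le 81n$. The vertices count the conflict edges by announcing their conflict degrees. Thus a phase takes $O(1)$ rounds by Observation~\ref{obs:route}(i). The leader has enough information for Step~3, because the endpoints of a non-conflict edge cannot compete for a color. All sampled colors are free, so the coloring stays proper. In the final step, $\sum_{v\in U}p(v)\le N+N\min\{N,\Delta\}\le2n$, so this step takes $O(1)$ rounds too. It colors every remaining vertex, since $|\Pal(v)|>|\Gamma(v)|$.

\subsection{Analysis}

In the next two lemmas we fix the partial coloring at the start of a phase.

\begin{lemma}\label{lem:conflict}
The phase is aborted with probability at most $2/N$.
\end{lemma}
\begin{proof}
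For an edge $uv$ of $G[U]$, let $I_{uv}$ indicate that it is a conflict edge, and let $X$ be the sum of these indicators. Given the samples of all vertices other than $v$, each of the $r$ draws of $v$ lands in $S(u)$ with probability at most $r/p(v)$. Hence
\begin{equation}\label{eq:edge}
\Pr\big[I_{uv}=1 \bigm| (S(x))_{x\neq v}\big]\le r^2/p(v).
\end{equation}
As $|\Gamma(v)|<p(v)$, this gives $\E[X]\le Nr^2$.

Indicators of disjoint edges are independent. For two edges $uv$ and $vw$ with $u\ne w$, the variable $I_{uv}$ does not depend on $S(w)$. Applying \eqref{eq:edge} first at $w$ and then at $v$ gives $\E[I_{uv}I_{vw}]\le r^4/(p(v)p(w))$. Therefore
\[
\Var[X]\;\le\;\E[X]+\sum_{w\in U}\ \sum_{v\in\Gamma(w)}\ \sum_{u\in\Gamma(v)}\frac{r^4}{p(v)\,p(w)}\;\le\;Nr^2+Nr^4\;\le\;2Nr^4 .
\]
By Chebyshev's inequality, $\Pr[X>2Nr^2]\le 2Nr^4/(Nr^2)^2=2/N$.
\end{proof}

For the analysis, we regard the greedy runs of Step~3 as defined even when the phase is aborted. In particular, we do not condition on the outcome of Step~2.

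\begin{lemma}\label{lem:greedy}
With probability at least $1-1/n-(e/4)^{2N/r}$, some run skips fewer than $4N/r$ vertices.
\end{lemma}
\begin{proof}
For an order $\pi$ of $U$, let $b_\pi(v)$ be the number of vertices of $\Gamma(v)$ that precede $v$, and put $q_\pi(v)=(b_\pi(v)/p(v))^r$. If $\pi$ is uniform, then $b_\pi(v)$ is uniform on $\{0,\ldots,p(v)-1\}$, so
\[
\E[q_\pi(v)]=\frac1{p(v)}\sum_{j=0}^{p(v)-1}\Big(\frac{j}{p(v)}\Big)^r\le\int_0^1x^r\,dx<\frac1r .
\]
Call $\pi$ \emph{good} if $\sum_{v\in U}q_\pi(v)\le 2N/r$. By Markov's inequality, a uniform order is good with probability at least $1/2$. So with probability at least $1-1/n$, one of the leader's orders is good.

The orders are independent of the samples. Condition on the orders, suppose that one of them, $\pi$, is good, and reveal the samples in the order $\pi$. When the turn of $v$ comes, the colors of the earlier vertices are determined, and they block at most $b_\pi(v)$ colors of $\Pal(v)$. The vertex $v$ is skipped only if all of its $r$ fresh draws are blocked. Whatever happened earlier, this has probability at most $q_\pi(v)$. Now apply Fact~\ref{fact:cher} with $\mu=2N/r$.
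\end{proof}

It remains to count the phases. We allow an arbitrary starting point, for use in Section~\ref{sec:const}.

\begin{lemma}\label{lem:phases}
Start $\SampleGreedy$ from a proper partial coloring with $N_0\ge 1$ uncolored vertices. Let $T\ge0$ be the least integer with $(3/2)^T\log(4n/N_0)\ge\log(4\Delta)$. Then w.h.p.\ the algorithm ends within $O(T+1)$ rounds.
\end{lemma}
\begin{proof}
Call a phase \emph{successful} if it leaves at most $4N/r$ vertices uncolored. In every phase $N>\sqrt n$, and so $N/r\ge n^{1/4}/9$. By Lemmas~\ref{lem:conflict} and~\ref{lem:greedy}, a phase is unsuccessful with probability $O(1/\sqrt n)$, whatever the history.

A successful phase leaves $N'\le\frac12N\sqrt{N/n}$ vertices uncolored. Unless $N'=0$, this says that
\[
4n/N'\ge(4n/N)^{3/2}.
\]
No phase increases $N$. Hence after $T$ successful phases we have $N\le n/\Delta$, and the loop is over.

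If there are more than $T+s$ phases, then at least $s$ of the first $T+s$ are unsuccessful. For constant $s$, this has probability at most $(T+s)^s\cdot O(1/\sqrt n)^s\le n^{-s/3}$, since $T=O(\log\log n)$. Take $s=\lceil3c\rceil$.
\end{proof}

Starting from the empty coloring, we have $N_0=n$ and $T=O(\log\log\Delta)$. This proves Theorem~\ref{thm:main}.

\section{$(\Delta+1)$ Coloring in $O(1)$ Rounds}\label{sec:const}

By Lemma~\ref{lem:phases}, $O(1)$ phases suffice once only $n/\Delta^{\Omega(1)}$ vertices are uncolored. When all vertices have the list $\{1,\ldots,\Delta+1\}$, we can reach this state in one step. Set
\[
k=\lfloor\sqrt\Delta\rfloor,\qquad \epsilon=k^{-1/3},\qquad \rho=(1-\epsilon)k/\Delta\le 1/k,
\]
and fix $k$ disjoint blocks $B_1,\ldots,B_k$ of $k$ colors each.

\begin{mdframed}[backgroundcolor=gray!20]
\begin{center}\textbf{Algorithm $\BlockColor$}\end{center}
\begin{enumerate}
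\item Independently, each vertex joins one of the groups $V_1,\ldots,V_k$, each with probability $\rho$, or no group with probability $1-k\rho$. It is \emph{happy} if it joins a group that contains fewer than $k$ of its neighbors. Every vertex announces its group, and then whether it is happy.
\item If some group has more than $2n/k$ vertices, or more than $5\sqrt\epsilon\,n$ vertices are unhappy, return to Step~1.
\item For every $i\le k$ in parallel, vertex $i$ collects the subgraph induced by the happy vertices of $V_i$ and colors it greedily from $B_i$.
\item Run $\SampleGreedy$ on the vertices that are still uncolored.
\end{enumerate}
\end{mdframed}

\paragraph{Analysis.}
Each subgraph in Step~3 has at most $2n/k$ vertices and maximum degree below $k$. It is therefore collected in $O(1)$ rounds by Observation~\ref{obs:route}(ii), and the $k$ colors of $B_i$ suffice for it. The blocks are disjoint, so the resulting partial coloring is proper.

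\begin{lemma}\label{lem:block}
Each execution of Step~1 passes the test of Step~2 with probability $1-O(n^{-1/48})$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:cher} with $\mu=n/k\ge\sqrt n$, some group is too large with probability at most $k(e/4)^{\sqrt n}$.

Since $k^2/\Delta\ge k^2/(k+1)^2\ge1-2/k$, a vertex joins no group with probability at most $\epsilon+2/k\le3\epsilon$. Given that it joins $V_i$, its number of neighbors in $V_i$ is binomial, with mean at most $(1-\epsilon)k$ and variance at most $k$. By Chebyshev's inequality, this number reaches $k$ with probability at most $k/(\epsilon k)^2=\epsilon$. So the number $Y$ of unhappy vertices satisfies $\E[Y]\le4\epsilon n\le 4\sqrt\epsilon\,n$.

If $\Delta\ge n^{1/4}$, then Markov's inequality gives $\Pr[Y>5\sqrt\epsilon\,n]\le\sqrt\epsilon=O(n^{-1/48})$. Suppose that $\Delta<n^{1/4}$. Two vertices at distance more than $2$ are happy independently of each other, so $\Var[Y]\le(\Delta^2+1)\cdot 4\epsilon n$. Chebyshev's inequality then gives $\Pr[Y>5\sqrt\epsilon\,n]\le4(\Delta^2+1)/n=O(n^{-1/2})$.
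\end{proof}

By Lemma~\ref{lem:block}, w.h.p.\ Step~1 is executed only $O(1)$ times. After Step~3, the number of uncolored vertices is $N_0\le5nk^{-1/6}$. If $N_0=0$ we are done, and otherwise
\[
\log(4n/N_0)\ge\max\{2,\ \tfrac16\log k-1\}=\Omega(\log(4\Delta)).
\]
Thus Lemma~\ref{lem:phases} applies to Step~4 with $T=O(1)$. This proves Theorem~\ref{thm:const}.

\end{document}
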